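\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\numberwithin{equation}{section}
\newcommand{\Det}{\mathop{\rm Det}}
\newcommand{\ord}{\mathop{\rm ord}}
\newcommand{\hgt}{\mathop{\rm ht}}
\newcommand{\vol}{\mathop{\rm vol}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title{A polynomial-time algorithm for detecting fibrations of free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of the Bieri--Neumann--Strebel invariant $\Sigma(G)$ of
\[
G=\langle x_1,\ldots,x_n,t \mid t x_i t^{-1}=\Phi(x_i)\ (1\le i\le n)\rangle,
\]
where $\Phi$ is an injective endomorphism of a free group. This invariant determines which homomorphisms $\psi:G\to\ZZ$ have finitely generated kernel. For automorphisms it was recently shown to be computable, with no bound on the running time. We decide whether $\psi\in\Sigma(G)$ in deterministic time polynomial in the size of $\Phi$ and the values of $\psi$, uniformly in $n$. The proof bounds the support of the inverse of a Fox matrix by degrees of Dieudonn\'e determinants. We also bound the walls of $\Sigma(G)$, and compute the whole invariant in polynomial time when $n$ is fixed. The results extend to closed surface bundles, and give a polynomial-time test for exchangeable braids.
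\end{abstract}

\noindent Keywords: BNS invariant, free-by-cyclic group, Dieudonn\'e determinant, Novikov ring, straight-line program, fibered $3$-manifold.

\section{Introduction}
The {\em fibering problem} asks whether a given homomorphism $\psi$ from a finitely generated group $G$ onto $\ZZ$ has finitely generated kernel. For the group of a compact orientable irreducible $3$-manifold, this holds exactly when $\psi$ is induced by a fibration over the circle~\cite{Stallings62}. Bieri, Neumann and Strebel~\cite{BNS} attached to every $G$ a set $\Sigma(G)$ of {\em characters}, that is, nonzero homomorphisms $G\to\RR$. They proved that an integral character $\psi$ has finitely generated kernel if and only if both $\psi$ and $-\psi$ lie in $\Sigma(G)$. For finitely presented groups in general, $\Sigma(G)$ is not computable~\cite{CDKV}.

Let $F$ be the free group on $x_1,\ldots,x_n$, let $\Phi$ be an injective endomorphism of $F$, and put $w_i:=\Phi(x_i)$. The {\em mapping torus} of $\Phi$ is
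\begin{equation}\label{eqn:G}
G_\Phi:=\langle x_1,\ldots,x_n,t \mid t x_i t^{-1}=w_i\ (i\in[n])\rangle .
\end{equation}
When $\Phi$ is an automorphism, $G_\Phi$ is called {\em free-by-cyclic}. It then has an obvious fibration with fiber $F$, and the problem is to find the other ones. Kielak~\cite{Kielak} proved that $\Sigma(G_\Phi)$ is determined by a polytope with marked vertices. An algorithm was sketched by Gardam and Kielak, subject to a conjecture, and was recently completed by Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta:

\begin{Thm}[{\cite[Corollary 1.7]{JKS}}]
There is an algorithm that computes $\Sigma(G)$ for a free-by-cyclic group $G$.
\end{Thm}

This statement comes with no bound on the running time, and we know of none in the literature. It is therefore natural to ask whether fibrations can be detected efficiently. We show that they can.

We allow the words $w_i$ to be given by straight-line programs, and write $|\Phi|\ge n$ for their total size. The {\em height} $\hgt(\psi)$ of a character is the maximum of $|\psi(g)|$, where $g$ ranges over the generators in (\ref{eqn:G}) and the prefixes of the words $w_i$.

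\begin{Thm}\label{thm:main}
Given an injective endomorphism $\Phi$ and an integral character $\psi$ of $G_\Phi$, one can decide whether $\psi\in\Sigma(G_\Phi)$, and hence whether $\ker\psi$ is finitely generated, in deterministic time polynomial in $|\Phi|$ and $\hgt(\psi)$.
\end{Thm}

If the $w_i$ are written out, then $\hgt(\psi)$ is at most $\max_i|w_i|$ times the largest absolute value of $\psi$ on a generator. So the problem is in P when $\psi$ is written in unary, with $n$ part of the input.

Membership in $\Sigma(G_\Phi)$ means that certain pairs of vertices of the Cayley graph are joined inside the half-space $\psi>0$. The difficulty is to know where to look for the paths. By a theorem of Sikorav~\cite{Sikorav}, they come from the inverse of a Fox matrix over a Novikov ring. This inverse is unique, so it can also be computed over a skew field. There, Cramer's rule for degrees of Dieudonn\'e determinants shows that its low-order terms involve only polynomially many powers of $t$. Thus the paths can be found in a {\em window} of polynomial width. The window is an infinite graph, but it covers a finite graph labeled by words $\Phi^j(x_i)$. These words may be exponentially long, and we process them in compressed form.

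We obtain two further results.
\begin{itemize}
\item The walls of $\Sigma(G_\Phi)$ have small integer normals. For fixed $n$ and written-out $w_i$, this gives the whole invariant in polynomial time, so $\psi$ may then be written in binary.
\item Theorem~\ref{thm:main} also holds for closed surface bundles. As an application, Morton's exchangeable braids~\cite{Morton} can be recognized in time polynomial in the length and the number of strands.
\end{itemize}
We do not settle the case of binary $\psi$ and unbounded $n$. Unlike the method of~\cite{JKS}, ours does not give the Thurston norm of non-fibered classes.

\paragraph{Related work.}
Brown~\cite{Brown} computed $\Sigma$ for two-generator one-relator groups, and Cashen and Levitt~\cite{CL} computed $\Sigma(G_\Phi)$ for polynomially growing automorphisms. Dowdall, Kapovich and Leininger~\cite{DKL} described the component of the given fibration in terms of an expanding irreducible train track map. Dieudonn\'e determinants were applied to $\Sigma(G_\Phi)$ by Funke and Kielak~\cite{FK} and by Kielak~\cite{Kielak}. Section~\ref{sec:polyhedral} is a quantitative form of an argument of the latter. Their degrees were studied algorithmically by Hirai~\cite{Hirai} and Oki~\cite{Oki}, and the block Toeplitz expansion used below is a standard device in that subject. For $3$-manifolds, the fibered classes are computable by normal surface theory (see the account in~\cite{JKS}), and fiberedness is in NP~\cite{Baroni}. The idea of writing $\Phi^j(x_i)$ as a straight-line program is due to Schleimer~\cite{Schleimer}.

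\paragraph{Organization.}
Section~\ref{sec:pre} collects what we need on $\Sigma$, Dieudonn\'e determinants and compressed words. Section~\ref{sec:algorithm} proves Theorem~\ref{thm:main}. Section~\ref{sec:polyhedral} treats the whole invariant, and Section~\ref{sec:3mfd} treats $3$-manifolds and braids. The appendix contains the folding procedure for compressed words.

\section{Preliminaries}\label{sec:pre}
Let $[n]:=\{1,\ldots,n\}$, and let $e_i$ be the $i$-th unit row vector. The {\em support} of a matrix over a group ring is the union of the supports of its entries. Write $G=G_\Phi$, and define $\pi:G\to\ZZ$ by $\pi(t)=1$ and $\pi(x_i)=0$. Recall that $F$ embeds in $G$.

\subsection{The BNS invariant and the Novikov ring}\label{subsec:BNS}
Let $\Gamma$ be the Cayley graph of $G$, with an edge from $g$ to $gy$ for each generator $y$. A character $\psi$ belongs to $\Sigma(G)$ if the subgraph induced on $\{\psi\ge0\}$ is connected. This does not depend on the finite generating set.

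We first {\em normalize} the generators for $\psi$. If $\psi(t)=0$, choose $k$ with $\psi(x_k)\ne0$, and replace $t$ by $x_kt$ and each $w_i$ by $x_kw_ix_k^{-1}$. Then let $r_i:=tx_it^{-1}w_i^{-1}$, and let $\tau\in\{t,t^{-1}\}$ satisfy $\psi(\tau)>0$. Finally, replace $x_i$ by $x_i^{-1}$ if necessary so that $\psi(x_i)\ge0$. The last step changes neither $\Gamma$ nor the closed paths $r_i$. Put
\[
h:=3\hgt(\psi),
\]
with the height taken before normalization. Then $|\psi|\le h$ on the generators and on all prefixes of the $r_i$.

We identify $1$-chains of $\Gamma$ with row vectors in $(\ZZ G)^{n+1}$. Here $ge_k$ is the edge from $g$ to $gx_k$ for $k\in[n]$, and $ge_{n+1}$ is the edge from $g$ to $g\tau$. Their boundaries are $g(x_k-1)$ and $g(\tau-1)$. Let $A$ be the $n\times(n+1)$ matrix whose $i$-th row is the cycle obtained by reading $r_i$ from the identity. Its first $n$ columns form the {\em Fox matrix} $M=(\partial r_i/\partial x_k)$. The support of $A$ consists of prefixes of the $r_i$.

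The {\em Novikov ring} $\widehat R_\psi$ consists of the formal sums $\sum_g a_gg$, $a_g\in\ZZ$, whose support meets each set $\{\psi\le c\}$ in finitely many elements. We call an element, a matrix or a path {\em positive} if it is supported in $\{\psi>0\}$. If $C$ is a positive matrix over $\ZZ G$, then $I-C$ has the inverse $\sum_{k \ge 0}C^k$ over $\widehat R_\psi$.

We use the following properties of these data.
\begin{itemize}
\item[(A1)] The support of $A$ lies in $\{|\psi|\le h,\ \pi\in\{0,1\}\}$.
\item[(A2)] $\ZZ[\ker\pi]$ embeds in a skew field $\cD$ to which conjugation by $t$ extends.
\item[(A3)] The first $n$ coordinates of any cycle of $\Gamma$ form a left $\widehat R_\psi$-linear combination of the rows of $M$.
\end{itemize}
Property (A1) is clear, and (A3) holds because (\ref{eqn:G}) is a presentation. For (A2), note that $\ker\pi=\bigcup_{j\ge0}t^{-j}Ft^j$ is locally free. For every locally indicable group, the division closure of the rational group ring in the algebra of affiliated operators is a skew field~\cite{JL}, and group automorphisms extend to it.

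The equivalences in the next lemma are known~\cite{BNS,Sikorav,Strebel}. We give the proof because we need the location of the paths.

\begin{Lem}\label{lem:criterion}
The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $\psi\in\Sigma(G)$.
\item[{\rm (b)}] For each $i\in[n]$ there is a positive path from $\tau$ to $x_i\tau$.
\item[{\rm (c)}] $YM=I$ for some matrix $Y$ over $\widehat R_\psi$.
\end{itemize}
Moreover, let $U$ be the part of $Y$ supported in $\{\psi\le h\}$. The paths in {\rm (b)} can be chosen so that each of their edges is $ge_k$ for some $k \in [n+1]$, where $g$ is $x_i$ or lies in the support of $UA$.
\end{Lem}
\begin{proof}
(a)$\Rightarrow$(b). The translate $\{\psi\ge\psi(\tau)\}$ of $\{\psi\ge0\}$ is connected and contains $\tau$ and $x_i\tau$.

(b)$\Rightarrow$(a). Let $\varepsilon>0$ be the minimum of $\psi$ on the paths in (b). Take a path from $g$ to $g'$, where $\psi(g),\psi(g')\ge0$. Replace each edge $\{u,ux_i\}$ by the $u$-translate of the $i$-th path, and each edge $\{u,u\tau\}$ by $\{u\tau,u\tau^2\}$. This gives a path from $g\tau$ to $g'\tau$ on which the minimum of $\psi$ is larger by at least $\varepsilon$. After some number $k$ of repetitions, $g\tau^k$ and $g'\tau^k$ are joined in $\{\psi\ge0\}$. They are joined to $g$ and $g'$ by $\tau$-edges.

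(b)$\Rightarrow$(c). Go from $1$ to $x_i$ to $x_i\tau$, back along the $i$-th path to $\tau$, and then to $1$. The first $n$ coordinates of this cycle are $e_i$ minus a positive vector. By (A3), $VM=I-C$ for some $V$ over $\widehat R_\psi$ and some positive $C$ over $\ZZ G$. Put $Y:=(I-C)^{-1}V$.

(c)$\Rightarrow$(b). The matrix $U$ has finite support, and $C:=I-UM=(Y-U)M$ is positive by (A1). Let $a_i$ be the last entry in the $i$-th row of $UA$, and put $a_i':=a_i-(x_i-1)$. Since that row is a cycle,
\begin{equation}\label{eqn:boundary}
\sum_{k\in[n]}C_{ik}(x_k-1)-a_i'(\tau-1)=x_i\tau-\tau .
\end{equation}
Hence $a_i'(\tau-1)$ is positive. As $\psi(\tau)>0$, the terms of $a_i'$ with least $\psi$-value do not cancel in this product. So $a_i'$ is positive. By (\ref{eqn:boundary}), the chain $\sum_kC_{ik}e_k-a_i'e_{n+1}$ has boundary $x_i\tau-\tau$. Its edges therefore contain a path from $\tau$ to $x_i\tau$, which has the required properties.
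\end{proof}

\subsection{The degree of the Dieudonn\'e determinant}
Let $\cE$ be a skew field with an automorphism $\sigma$, and let $\cE(s;\sigma)$ be the skew field of fractions of $\cE[s^{\pm1};\sigma]$. The highest exponent $\deg$ and the lowest exponent $\ord$ extend to homomorphisms $\cE(s;\sigma)^\times\to\ZZ$. The Dieudonn\'e determinant $\Det B$ of a nonsingular matrix lies in the abelianization of $\cE(s;\sigma)^\times$, so $\deg\Det B$ is defined. It is additive on products, it vanishes on elementary and permutation matrices, and for a triangular matrix it is the sum of the degrees of the diagonal entries.

If $B$ is a nonsingular $p\times p$ matrix of polynomials of degree at most $\delta$, then
\begin{equation}\label{eqn:degDet}
0\le\deg\Det B\le p\delta ;
\end{equation}
see~\cite{Taelman,Hirai}. For the lower bound, triangularize $B$ by the Euclidean algorithm. For the upper bound, triangularize $s^{-\delta}B$ using pivots of largest degree, which keeps all degrees nonpositive.

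\begin{Lem}\label{lem:cramer}
Let $B$ be a matrix with $p$ rows and $b$ a row vector, both over $\cE[s^{\pm1};\sigma]$, with all exponents in a common interval of length $\delta$. Let $yB=b$, where $y$ is a row vector over $\cE(s;\sigma)$. If the $i$-th row of $B$ is not a left linear combination of the other rows and $y_i\neq0$, then $-p\delta\le\ord y_i$ and $\deg y_i\le p\delta$.
\end{Lem}
\begin{proof}
Multiplying on the right by a power of $s$, we may assume that the exponents lie in $[0,\delta]$. Keep the $i$-th row and a maximal independent set of the other rows. Expressing $b$ in these rows does not change $y_i$. Then keep enough columns to get a nonsingular square matrix $B'$. Let $B''$ be $B'$ with the $i$-th row replaced by the corresponding part of $b$. Then $B''=EB'$, where $E$ differs from the identity only in that row and has diagonal entry $y_i$ there. By (\ref{eqn:degDet}),
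\[
\deg y_i=\deg\Det B''-\deg\Det B'\le p\delta .
\]
The bound on $\ord y_i$ is the same statement for the variable $s^{-1}$.
\end{proof}

\subsection{Compressed words}
A {\em straight-line program} is a context-free grammar that generates exactly one word, which we call a {\em compressed word}. Lengths, longest common prefixes and free reductions of compressed words are computable in polynomial time. A polynomial number of concatenations, inversions and subword extractions can be carried out in polynomial total time and size, by means of composition systems. See~\cite{Lohrey,Schleimer} for these facts.

Consider a graph whose edges are labeled by words. A {\em walk} may traverse an edge in either direction, and reads the inverse word in the reverse direction.

\begin{Thm}\label{thm:walk}
Given a finite graph labeled by compressed words in a free group, two vertices $o,o'$ and a compressed word $w$, one can decide in polynomial time whether the label of some walk from $o$ to $o'$ equals $w$ in the free group.
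\end{Thm}
Linton~\cite{Linton} solved the corresponding subgroup membership problem for a bounded number of generators. Our graphs have unbounded rank, so we give a proof in the appendix.

\section{Algorithm}\label{sec:algorithm}
In this section $\psi$ is integral, and the generators are normalized for $\psi$.

\subsection{The window}
Our main estimate is the following. Its proof is in Section~\ref{subsec:proof}.

\begin{Prop}\label{prop:support}
Suppose that $YM=I$ over $\widehat R_\psi$. If $g$ is in the support of $Y$ and $\psi(g)\le h$, then $|\pi(g)|\le7n^2h$.
\end{Prop}

Put $N:=9n^2h$, and define the {\em window}
\[
W:=\{g\in G\mid 1\le\psi(g)\le3h,\ |\pi(g)|\le N\}.
\]
\begin{Thm}\label{thm:window}
$\psi\in\Sigma(G)$ if and only if, for each $i\in[n]$, the vertices $\tau$ and $x_i\tau$ are joined by a path in $W$.
\end{Thm}
\begin{proof}
Paths in $W$ are positive, so the condition is sufficient by Lemma~\ref{lem:criterion}. Conversely, take $Y$, $U$ and the positive paths from that lemma. By Proposition~\ref{prop:support} and (A1), the support of $UA$ lies in $\{\psi\le2h,\ |\pi|\le7n^2h+1\}$, and so does $x_i$. Hence every vertex of the paths satisfies $\psi\le3h$ and $|\pi|\le7n^2h+2\le N$.
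\end{proof}

\subsection{Window-Test algorithm}
Define a finite labeled graph $Z$ on the integer pairs $(a,j)$ with $1\le a\le3h$ and $|j|\le N$. It has the following edges, whenever both ends are vertices:
\begin{align*}
(a,j)&\to(a+\psi(x_k),\,j) &&\text{with label }\Phi^{N+j}(x_k)\quad(k\in[n]),\\
(a,j)&\to(a+\psi(t),\,j+1) &&\text{with the empty label.}
\end{align*}
Let $o:=(\psi(\tau),\pi(\tau))$ and $o_i:=(\psi(x_i\tau),\pi(\tau))$.

\begin{Lem}\label{lem:Z}
The vertices $\tau$ and $x_i\tau$ are joined in $W$ if and only if some walk in $Z$ from $o$ to $o_i$ has label equal to $\Phi^N(x_i)$ in $F$.
\end{Lem}
\begin{proof}
The map $g\mapsto(\psi(g),\pi(g))$ gives a bijection from the walks in $W$ starting at $\tau$ to the walks in $Z$ starting at $o$. Put $\mu(g):=t^Ng\,t^{-N-\pi(g)}$. For $g\in W$ we have
\[
\mu(gt)=\mu(g),\qquad \mu(gx_k)=\mu(g)\,\Phi^{N+\pi(g)}(x_k).
\]
Since $\mu(\tau)=1$, a walk from $\tau$ to $g$ projects to a walk with label $\mu(g)$. The element $g$ is determined by $\mu(g)$ and $\pi(g)$, and $\mu(x_i\tau)=\Phi^N(x_i)$.
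\end{proof}

\begin{description}
\item[Algorithm: Window-Test]
\item[Input:] Compressed words $w_1,\ldots,w_n$ and an integral character $\psi$.
\item[Output:] Whether $\psi\in\Sigma(G_\Phi)$.
\item[0:] Compute $h$ and $N$, and normalize the generators.
\item[1:] Construct straight-line programs for $\Phi^j(x_k)$, where $0\le j\le2N$ and $k\in[n]$. Construct $Z$.
\item[2:] For each $i\in[n]$, decide by Theorem~\ref{thm:walk} whether some walk from $o$ to $o_i$ has label $\Phi^N(x_i)$.
\item[3:] Answer yes if all $n$ walks exist, and no otherwise.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is correct by Theorem~\ref{thm:window} and Lemma~\ref{lem:Z}. The height is computed by recursion over the given programs. Programs for all the $\Phi^j(x_k)$ are obtained by stacking $2N$ copies of the programs for the $w_k^{\pm1}$. The graph $Z$ has $O(n^3h^2)$ edges. So each call in step 2 has size polynomial in $|\Phi|$ and $h$.
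\end{proof}

\subsection{Proof of the support bound}\label{subsec:proof}
By (A2), the ring $\ZZ G$ embeds in the skew field $\cQ:=\cD(t;\sigma)$, where $\sigma$ is conjugation by $t$. For a nonzero element of $\ZZ G$, its degree and order in $t$ are the maximum and minimum of $\pi$ on its support.

Let $\lambda$ be a new central variable. The substitution $g\mapsto g\lambda^{\psi(g)}$ embeds $\widehat R_\psi$ in the skew field $\cQ((\lambda))$ of Laurent series. Write the images of $M$ and $Y$ as
\[
M(\lambda)=\sum_{|j|\le h}M_j\lambda^j,\qquad Y(\lambda)=\sum_jY_j\lambda^j,
\]
where $M_j$ and $Y_j$ are matrices over $\ZZ G$. We apply Lemma~\ref{lem:cramer} twice, first in $\lambda$ and then in $t$.

Since $Y(\lambda)M(\lambda)=I$, the matrix $M(\lambda)$ is nonsingular over $\cQ(\lambda)$, and $Y(\lambda)$ is its two-sided inverse. The lemma with $p=n$ and $\delta=2h$ gives
\begin{equation}\label{eqn:kappa}
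Y_j=0\quad\text{for }j<-\kappa,\qquad\text{where }\kappa:=2nh .
\end{equation}

Fix $i\in[n]$. Consider the following system in unknown row vectors $z_j\in\cQ^n$, where $-\kappa\le j\le\kappa+2h$:
\begin{equation}\label{eqn:toeplitz}
\sum_jz_jM_{l-j}=\begin{cases}e_i&\text{if }l=0,\\0&\text{otherwise}\end{cases}
\qquad(-\kappa-h\le l\le\kappa+h).
\end{equation}
The vectors $z_j=e_iY_j$ solve it, by (\ref{eqn:kappa}) and because $M_{l-j}=0$ for $j>l+h$.

Suppose that $(z_j)$ solves the associated homogeneous system, and put $z(\lambda):=\sum_jz_j\lambda^j$. All exponents in $z(\lambda)M(\lambda)$ then exceed $\kappa+h$. Multiplying by $Y(\lambda)$ and using (\ref{eqn:kappa}), we get $z_j=0$ for all $j\le h$. Thus, in the coefficient matrix of (\ref{eqn:toeplitz}), no row belonging to a coordinate of $z_j$ with $j\le h$ is a left linear combination of the other rows.

This coefficient matrix has $p=n(2\kappa+2h+1)\le7n^2h$ rows. By (A1), all its exponents of $t$ lie in $\{0,1\}$, as do those of the right-hand side. Lemma~\ref{lem:cramer} with $\delta=1$ shows that $|\pi|\le p$ on the support of $e_iY_j$ for $j\le h$. This proves Proposition~\ref{prop:support}. \qed

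\section{Polyhedral structure of $\Sigma$ and its implications}\label{sec:polyhedral}
Let $\psi_1,\ldots,\psi_b$ be linearly independent integral characters of height at most $L$, and put $\bar g:=(\psi_1(g),\ldots,\psi_b(g))\in\ZZ^b$. We identify their real span with the dual of $\RR^b$, so that $\psi(g)=\psi(\bar g)$ for $\psi$ in the span.

\subsection{Walls}
Put $\Lambda:=12nbL$.

\begin{Thm}\label{thm:walls}
Let $\psi,\psi'$ be characters in the span. Suppose that $\psi(v)$ and $\psi'(v)$ have the same sign (positive, zero or negative) for every $v\in\ZZ^b$ with $\|v\|_\infty\le\Lambda$. Then $\psi\in\Sigma(G)$ if and only if $\psi'\in\Sigma(G)$.
\end{Thm}
\begin{proof}
The same normalization works for $\psi$ and $\psi'$, and gives $\|\bar g\|_\infty\le\ell:=3L$ on the support of $M$. By symmetry and Lemma~\ref{lem:criterion}, it suffices to show that if $YM=I$ over $\widehat R_\psi$, then $Y$ has entries in $\widehat R_{\psi'}$.

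Order $\ZZ^b$ by $\psi$, breaking ties lexicographically. Take the Malcev--Neumann skew field of series $\sum_v q_v\lambda^v$ with $q_v\in\cQ$, central monomials $\lambda^v$ $(v\in\ZZ^b)$, and well-ordered support. The substitution $g\mapsto g\lambda^{\bar g}$ embeds $\widehat R_\psi$ in it, and there $Y$ is the two-sided inverse of $M$.

Fix $i\in[n]$, and put $k:=2\ell nb$. We look for a nonzero row vector $z$ with exponents in $\{0,\ldots,k-1\}^b$ such that $zM=de_i$ for some $d$. This imposes $(n-1)(k+2\ell)^b$ homogeneous linear equations over $\cQ$ on $nk^b$ unknowns. Since
\[
(n-1)\Bigl(1+\frac1{nb}\Bigr)^b\le(n-1)e^{1/n}<n,
\]
such a vector exists. Then $z=d\,e_iY$, and so $d\ne0$.

Write $d=d_0(1-\epsilon)$, where $d_0$ is the least term of $d$, and let $E$ be the finite set of exponents of $\epsilon$. Each $v\in E$ satisfies $\psi(v)\ge0$ and $\|v\|_\infty\le k+2\ell\le\Lambda$. By hypothesis, there is $c>0$ with $\psi'\ge c\psi$ on $E$. Now
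\[
e_iY=\sum_{m\ge0}\epsilon^md_0^{-1}z .
\]
Hence $\psi'\ge c\psi-c'$ on the support of $e_iY$, for some constant $c'$. Only finitely many elements of this support lie below any given value of $\psi$, so the same is true for $\psi'$.
\end{proof}

\subsection{Computing the whole invariant}
Let $\mathcal H$ be the arrangement of the hyperplanes $\{\psi\mid\psi(v)=0\}$, where $v\in\ZZ^b$ and $0<\|v\|_\infty\le\Lambda$. By Theorem~\ref{thm:walls}, the part of $\Sigma(G)$ in the span is a union of relatively open faces of $\mathcal H$.

\begin{Thm}\label{thm:whole}
These faces can be listed in time $(|\Phi|L)^{O(b^2)}$.
\end{Thm}
\begin{proof}
The arrangement contains the coordinate hyperplanes, so its closed faces are pointed cones. By Cramer's rule, each extreme ray contains an integer vector of $\ell_\infty$-norm at most $(b-1)!\Lambda^{b-1}$. The sum of a maximal independent set of these vectors in a face lies in its relative interior. So every nonzero face contains an integer point of norm at most $b!\Lambda^{b-1}$. Run {\bf Window-Test} on all nonzero integer points within this bound, and record the sign vectors of those accepted. Since $b\le n+1$, their number and their heights are $(|\Phi|L)^{O(b^2)}$.
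\end{proof}

\begin{Cor}
For fixed $n$, the set $\Sigma(G_\Phi)$ is computable in time polynomial in $\sum_i|w_i|$. In particular, membership is decidable in polynomial time for characters written in binary.
\end{Cor}
\begin{proof}
The characters are the nonzero solutions of the $n$ equations $\psi(w_i)=\psi(x_i)$ in $n+1$ unknowns. For fixed $n$, Cramer's rule gives an integral basis of the real solution space with entries polynomial in $\sum_i|w_i|$. Apply Theorem~\ref{thm:whole} to this basis.
\end{proof}

\section{Fibered $3$-manifolds and braids}\label{sec:3mfd}
Consider the mapping torus of an orientation-preserving homeomorphism of a compact connected orientable surface $S$, other than the sphere. By~\cite{Stallings62}, a primitive integral class is induced by a fibration if and only if its kernel is finitely generated. If $S$ has boundary, the fundamental group is of the form $G_\Phi$, and the previous sections apply.

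Suppose that $S$ is closed. Then $n$ is even, and $\Pi:=\pi_1(S)$ is the quotient of $F$ by the relator $r_0:=[x_1,x_2]\cdots[x_{n-1},x_n]$. The monodromy is given by an automorphism $\Phi$ of $F$ with $\Phi(r_0)=ur_0u^{-1}$ for some $u\in F$. The group $G=\Pi\rtimes\ZZ$ is presented by (\ref{eqn:G}) together with $r_0$.

\begin{Thm}
Theorems~\ref{thm:main}, \ref{thm:walls} and \ref{thm:whole} hold for this group $G$. Hence, given an orientable surface bundle over the circle by its monodromy $\Phi$, one can decide whether a class $\psi$ is fibered in time polynomial in $|\Phi|$ and $\hgt(\psi)$.
\end{Thm}
\begin{proof}
If $\psi$ vanishes on $\Pi$, then $\psi\in\Sigma(G)$. Otherwise, there is $k$ such that the generator paired with $x_k$ in $r_0$ has nonzero $\psi$-value, of absolute value $q$ say. Let $\rho:=(\partial r_0/\partial x_i)_{i}$. Then $\rho_k$ is the difference of two group elements whose $\psi$-values differ by $q$. So $\rho_k$ is a unit of $\widehat R_\psi$.

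Let $m_i:=(\partial r_i/\partial x_j)_j=te_i-(\partial w_i/\partial x_j)_j$, computed before any generator is inverted. The chain rule applied to $\Phi(r_0)=ur_0u^{-1}$ gives
\[
\sum_{i\in[n]}(t\rho_it^{-1})\,m_i=(t-u)\rho .
\]
Thus $m_k$ is an $\widehat R_\psi$-linear combination of $\rho$ and the other $m_i$. Define $A$ and $M$ from the $n$ relators $r_0$ and $r_i$ $(i\ne k)$. Then (A1) and (A3) hold, and (A2) holds because $\Pi$ is locally indicable. The proofs of Theorems~\ref{thm:window} and~\ref{thm:walls} and of Lemma~\ref{lem:Z} now apply unchanged, except that labels are compared in $\Pi$. It remains to reduce this comparison to one in a free group, which we do by Magnus rewriting.

Let $\psi$ be integral. Take the $2$-complex with vertex set $\ZZ$, an edge $x_{i,a}$ from $a$ to $a+\psi(x_i)$ for all $i \in [n]$ and $a \in \ZZ$, and a $2$-cell along every lift of $r_0$. It covers the presentation complex of $\Pi$. So two words are equal in $\Pi$ if and only if their lifts at $0$ are homotopic paths.

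Each $2$-cell contains exactly two lifts of $x_k$, namely $x_{k,a}$ and $x_{k,a+q}$ for some $a$, and each $a$ arises from exactly one cell. We may therefore eliminate all the cells together with all edges $x_{k,a}$ with $a\notin[0,q)$. Each such edge is rewritten as a word of length $O(n(|a|+1))$ in the remaining edges. Two paths with the same ends are homotopic if and only if the rewritten words are freely equal.

In $Z$, lift the label of each edge leaving $(a,j)$ at the vertex $a-j\psi(t)$, and lift $\Phi^N(x_i)$ at $0$. Then the lifted label of a walk from $o$ is the lift at $0$ of its label. Since $\psi\circ\Phi=\psi$, induction on $j$ shows that $|\psi|\le(2j+1)h$ on the prefixes of $\Phi^j(x_i)$. Hence all the lifts stay within an interval of length $O(Nh)$. We get programs of polynomial size for them by making one copy of each nonterminal for each starting vertex in this interval. Now rewrite, and apply Theorem~\ref{thm:walk}.
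\end{proof}

Let $\beta$ be a braid on $n$ strands with closure $\widehat\beta$. Following Morton~\cite{Morton}, $\beta$ is {\em exchangeable} if $\widehat\beta$ is unknotted and the braid axis is itself a closed braid around $\widehat\beta$. More generally, we say that $\beta$ is {\em generalized exchangeable} if $\widehat\beta$ is a fibered link and the fibration can be chosen transverse to the axis. The detection of such braids was studied by Morton and Rampichini~\cite{MR}.

\begin{Cor}
For a braid on $n$ strands given as a word of length $m$ in the Artin generators, both properties are decidable in time polynomial in $n$ and $m$.
\end{Cor}
\begin{proof}
The exterior of the union of $\widehat\beta$ and the axis has group $G_\Phi$, where $\Phi$ is the Artin action of $\beta$. Here the $x_i$ are meridians of $\widehat\beta$, and $t$ is a meridian of the axis. The linking number with $\widehat\beta$ is the character with $\psi(x_i)=1$ and $\psi(t)=0$. Composing the $m$ substitutions gives programs of size $O(n(m+1))$. Each substitution raises the height by at most $3$, so $\hgt(\psi)\le3m+1$.

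A fibration in the class $\psi$ meets the boundary torus of the axis in meridians. So it extends to a fibration of the link $\widehat\beta$ that is transverse to the axis. Conversely, such a fibration restricts to one in the class $\psi$. Thus $\beta$ is generalized exchangeable if and only if $\psi$ is fibered, and Theorem~\ref{thm:main} applies. A fibered knot is trivial if and only if its Alexander polynomial is trivial. This is checked in polynomial time from the Burau matrix.
\end{proof}

\appendix
\section{Appendix: Proof of Theorem~\ref{thm:walk}}
A {\em compressed graph} $X$ is a finite graph whose edges are labeled by nonempty reduced compressed words. Let $|X|$ be its subdivision into single letters. We call the vertices of $|X|$ {\em points}. The graph is {\em folded} if the labels of distinct oriented edges with a common origin begin with distinct letters.

\subsection{Reading a word}
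The next lemma is a variant of Je\.z's theorem on automata with compressed labels~\cite{Jez14}. We need the position at which the reading stops.

\begin{Lem}\label{lem:read}
Given a folded compressed graph $K$, a vertex $v$ and a reduced compressed word $w$, one can compute in polynomial time the longest prefix of $w$ that labels a walk in $|K|$ from $v$, and the point where this walk ends.
\end{Lem}
\begin{proof}
We use recompression~\cite{Jez15,I}. In polynomial time it produces a grammar for words $w^0=w,w^1,\ldots,w^q$, where $q=O(\log|w|)$ and $w^q$ is a single letter. The word $w^{i+1}$ arises by cutting $w^i$ into blocks and naming them by letters, with equal blocks getting equal names. Each block is a letter, a pair of letters, or a power of a letter. Whether two adjacent letters are separated depends only on these letters and on $i$. Write $\bar a$ for the expansion of a letter $a$. The {\em $i$-cuts} are the positions of $w$ at the ends of the expansions of the letters of $w^i$.

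We claim that, for any word $u$, the last $i$-cut within an occurrence of $u$ in $w$ has at most $2i+1$ possible positions in $u$. To see this, we construct sets of positions $P_i,Q_i$ with $|Q_i|\le2i$ and the following properties. In every occurrence, the $i$-cuts are the elements of $P_i$ and some elements of $Q_i$. The elements of $P_i$ are consecutive $i$-cuts, and the letters between them do not depend on the occurrence. Start with $P_0=\{0,\ldots,|u|\}$ and $Q_0=\emptyset$. Obtain $Q_{i+1}$ by adding $\min P_i$ and $\max P_i$, if they exist, to $Q_i$. Whether any other element of $P_i$ remains a cut does not depend on the occurrence; let $P_{i+1}$ consist of those that do remain. The last $i$-cut lies in $Q_i\cup\{\max P_i\}$, which proves the claim.

We read $w$ by recursive calls on letters, starting with $w^q$. A call on a letter $a$ of $w^i$ proceeds as follows. If the walk is at a vertex, select the edge whose label begins like $\bar a$; if there is none, we have the answer. Let $u$ be the label of the current edge, and $k$ the number of its letters already read. Compare $\bar a$ with the rest of $u$. If they disagree before either is exhausted, we have the answer. If $\bar a$ is a prefix of the rest of $u$, advance and return. Otherwise the call is {\em long}. We then process the block named by $a$, and store the result under the key consisting of $i$, $a$, the oriented edge and $k$. Later calls with this key use the stored result.

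In a long call the whole of $u$ occurs in $w$, and $k$ is the last $i$-cut in that occurrence. By the claim, only polynomially many keys arise.

A block with one or two letters needs at most two calls. A block $c^\ell$ is processed in rounds. In a round, select an edge if the walk is at a vertex. Then skip as many copies of $\bar c$ as can be read inside the current edge, using one common-prefix computation. If copies remain and the edge is not used up, make a call on $c$. This call either gives the answer or is long. So every round but the last ends at a vertex or at the result of a long call, and there are polynomially many such positions. Once a position repeats, the rounds are periodic, and we skip all full periods by a division. The total time is polynomial.
\end{proof}

\subsection{Folding}
By a {\em fold} we mean a composition of Stallings folds~\cite{Stallings83} of $|X|$. Folds preserve the set of group elements that label walks from $o$ to $o'$. If $X$ is folded, Lemma~\ref{lem:read} applied to the free reduction of $w$ decides the question. So it suffices to fold the graph in polynomial time.

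First reduce all labels, contract the edges with empty labels, and keep only the component of $o$. We may assume that it contains $o'$. Let $r$ be its first Betti number, and $V_0$ the total length of its labels. To {\em tidy} the graph, repeatedly delete leaves and suppress vertices of valence two, other than $o$ and $o'$. A suppression concatenates two labels and reduces the result, contracting the edge if the result is empty. This is a fold followed by deletions of leaves. Folds do not increase the first Betti number, so a tidy graph has at most $m:=3r+1$ edges.

A {\em core} is a subgraph of $|X|$ without leaves or isolated points. For a subgraph $T$, let $\vol(T)$ be its number of edges in $|X|$, and let $b_0(T),b_1(T)$ be its Betti numbers.

\paragraph{A pass.}
Let $X$ be tidy, with edges $f_1,f_2,\ldots$ in order of nondecreasing length. Let $C_j$ be the largest core in $f_1\cup\cdots\cup f_j$. We process $C_1,C_2,\ldots$ in turn, keeping the image $K$ of the processed part folded. The unprocessed edges stay attached to the images of their ends.

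If $C_j\ne C_{j-1}$, then $C_j$ arises from $C_{j-1}$ by adding isolated vertices and pendant edges, and finally the edge $f_j$. To add a pendant edge, read its label in $K$ as far as possible by Lemma~\ref{lem:read}, and attach the unread part at the point reached. The image stays folded.

To add $f_j$, read its label from one end as far as possible, and then read what remains from the other end. Let $z,z'$ be the points reached, and $u$ the unread middle part.
\begin{itemize}
\item If $u$ is nonempty, attach it from $z$ to $z'$. If $z=z'$, write $u=u_1u_2u_1^{-1}$ with $u_2$ cyclically reduced, and attach a stem $u_1$ with a loop $u_2$ instead. The image stays folded.
\item If $u$ is empty, identify $z$ with $z'$, tidy the graph, and start a new pass.
\end{itemize}
If the second case never occurs, add the remaining edges of $X$ as pendant edges, starting from $o$ if $X$ is a tree. The graph is then folded. Each pass takes polynomial time.

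In the second case, the edge $f_j$ has been folded entirely onto the rest. It is a longest edge of $C:=C_j$. So the pass has produced a fold $\varphi$ with
\begin{equation}\label{eqn:shrink}
\vol(\varphi(C))\le(1-1/m)\vol(C).
\end{equation}

\paragraph{The number of passes.}
For $\theta>0$, define
\[
\phi_\theta(X):=\min_T\Bigl\{\frac{\vol(T)}\theta+b_0(T)+2\bigl(b_1(X)-b_1(T)\bigr)\Bigr\},
\]
where $T$ ranges over the subgraphs of $|X|$. The empty subgraph shows that $0\le\phi_\theta\le2r$. Every minimizer is a core, so deleting a leaf of $X$ does not change $\phi_\theta$. A fold $\varphi$ is surjective on first homology. Hence none of the three terms increases when $T$ is replaced by $\varphi(T)$, and $\phi_\theta$ never increases.

We claim that a minimizer $T$ contains every core $C$ with $\vol(C)<\theta$. Otherwise $T':=T\cup C$ is a core that properly contains $T$. We have $b_0-2b_1=\chi-b_1$, where the Euler characteristic $\chi$ is the sum of $1-\frac12(\text{valence})$ over all points. Thus $\chi(T')\le\chi(T)$, with equality only if $T'$ is the disjoint union of $T$ and some circles. Also $b_1(T')\ge b_1(T)$, strictly in that case. So $b_0-2b_1$ drops by at least $1$ from $T$ to $T'$, while $\vol/\theta$ grows by less than $1$. This contradicts minimality.

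Now take $C$ and $\varphi$ as in (\ref{eqn:shrink}), and let $\theta$ be the power of two with $\vol(C)<\theta\le2\vol(C)$. A minimizer $T$ contains $C$, so $\vol(\varphi(T))\le\vol(T)-\vol(C)/m$. Hence $\phi_\theta$ drops by at least $1/(2m)$. The sum of $\phi_\theta$ over the powers of two in $[1,2V_0]$ is nonnegative and at most $2r(\log_2V_0+2)$. Therefore there are at most $4mr(\log_2V_0+2)+1$ passes. All labels arise from the input by polynomially many concatenations, inversions and subword extractions, so the total time is polynomial. \qed

\end{document}
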